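\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,paralist}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\Cs}{C_{\mathrm{s}}}
\newcommand{\CAC}{C_{\mathrm{AC}}}

\begin{document}
\title{Secure Joint Communication and Sensing over Non-Degraded Channels: Stealth and the Ahlswede--Cai Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter that embeds a message in a sensing waveform may need to hide both the content and the presence of that message. This paper studies a memoryless model in which
\begin{inparaenum}[(i)]
\item the transmitter learns the legitimate receiver's output and estimates a state from an arbitrary echo;
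\item the eavesdropper's observations must be distributed as if only sensing were taking place.
\end{inparaenum}
The secrecy-distortion region is determined in single-letter form, with a strong converse, for every finite channel that permits secret transmission. No degradedness is assumed. If the echo reveals the eavesdropper's observation, the whole region is achieved with exactly zero leakage. For a single message, the answer is the rate that Ahlswede and Cai conjectured to be the secrecy capacity with feedback, with one positive part removed. The conjecture is then examined under ordinary secrecy. It fails for every full-rank channel with a less noisy legitimate receiver, whenever the conjectured rate lies strictly between zero and the Shannon capacity. It holds for almost every main channel when the eavesdropper misses only a small fraction of the input symbols. A binary example gives the region in closed form.
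\end{abstract}

\section{Introduction}
Future radio systems are expected to use one transmission both to carry data and to probe their surroundings. In such joint communication and sensing (JCAS) systems, the object being probed necessarily receives the signal that carries the data. This creates a security risk, while the feedback that comes with sensing offers a means of addressing it \cite{Survey}.

The information-theoretic JCAS model with independent and identically distributed (i.i.d.) states is due to Kobayashi, Caire, and Kramer \cite{KCK}; see \cite{AKWC} for a broadcast version. G\"unl\"u, Bloch, Schaefer, and Yener \cite{GBSY} let the target be an eavesdropper. They bounded the secrecy-distortion region and showed that their bounds meet when one receiver is a physically degraded version of the other. The obstacle to going further predates JCAS. Consider a wiretap channel with input $X$, a legitimate output $Y$ that is fed back securely, and an eavesdropper output $Z$. Ahlswede and Cai \cite[Theorem~1]{AC} achieved the secret rate
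\begin{align}
\CAC=\max_{V-X-(Y,Z)}\min\big\{I(V;Y),\;[I(V;Y)-I(V;Z)]^{+}+H(Y|V,Z)\big\}\label{eq:AC}
\end{align}
where $[a]^+=\max\{a,0\}$. They proved it optimal in the two degraded cases and conjectured that it is always optimal. Later work treats rate-limited \cite{AFJK} and generalized \cite{BPS} feedback and reports gains from Wyner--Ziv coding \cite{DaiLuo}. The capacity of erasure channels with public acknowledgments \cite{Czap} can exceed (\ref{eq:AC}), so the conjecture has exceptions. We are not aware of a converse that explains when and why (\ref{eq:AC}) is tight beyond degraded channels.

A target expects to be illuminated. It is therefore natural to ask that its observations have the same law as when no message is sent. This requirement combines secrecy with \emph{stealth}, and was introduced as effective secrecy by Hou and Kramer \cite{HouKramer}. Without feedback, they showed that stealth costs nothing if the reference law can be chosen. Goldfeld and Permuter \cite{GP} used a prescribed eavesdropper law to obtain converses for wiretap broadcast channels, and resolvability with feedback is studied in \cite{ParTel}.

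We show that, under this requirement, the problem with feedback can be solved for all channels. Theorem~\ref{th:main} gives the region with partial secrecy, and Theorem~\ref{th:perfect} shows that observing the eavesdropper makes security perfect at no cost in rate. The single-message capacity is (\ref{eq:AC}) without the operation $[\,\cdot\,]^+$. Every bit of secrecy beyond this rate must be paid for by a bit of detectability, and Theorem~\ref{th:delta} shows that this exchange rate is exact for small budgets. For ordinary secrecy, Theorem~\ref{th:false} gives a broad class on which the Ahlswede--Cai conjecture fails, and Theorem~\ref{th:true} gives a non-degraded class on which it holds. Our basic scheme draws keys from the feedback, as in \cite{AC,GBSY}, and is analyzed by random binning \cite{OSRB}. Two limitations should be stated. We do not obtain a single-letter formula for the ordinary secrecy capacity of every channel. We also do not cover receiver side information that is withheld from the transmitter.

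\section{Problem Definition}
The channel $W(y,z,f,s|x)$ is memoryless and has finite alphabets. The legitimate receiver observes $Y$, the eavesdropper (Eve) observes $Z$, the transmitter receives the echo $F$, and $S$ is the state to be sensed. These four variables may be arbitrarily correlated. Logarithms are binary, $\|\cdot\|$ is the total variation distance, and $\KL$ is the relative entropy.

The message $M=(M_1,M_2)$ is uniform on $\mathcal M=\mathcal M_1\times\mathcal M_2$, and only $M_2$ is confidential. The transmitter sends $X_i=\mathsf{Enc}_i(M,Y^{i-1},F^{i-1},\Omega)$, where $\Omega$ is private randomness. No key is shared in advance. The receiver forms $\widehat M=\mathsf{Dec}(Y^n)$, and the transmitter forms $\widehat S^n=\mathsf{Est}(X^n,Y^n,F^n)$. Distortion is the per-letter average of a function $d\geq0$. When it only senses, the transmitter sends i.i.d. symbols, so that $Z^n$ has a law $Q^n$. We call $Q$ the \emph{cover distribution}.

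\begin{definition}\label{def:region}
\normalfont A nonnegative tuple $(R_1,R_2,D)$ is \emph{achievable} if there are codes with block lengths $n\to\infty$ and $\liminf\frac1n\log|\mathcal M_j|\geq R_j$, $j=1,2$, for which
\begin{align}
\epsilon_n&=\Pr[\widehat M\neq M]&&\text{(reliability)}\\
\delta_n&=\|P_{M_2Z^n}-P_{M_2}Q^n\|&&\text{(secrecy and stealth)}\\
\zeta_n&=\Pr[d(S^n,\widehat S^n)>D]&&\text{(distortion)}
\end{align}
tend to zero. The region $\mathcal R(Q)$ is the closure of the set of achievable tuples. \hfill$\lozenge$
\end{definition}

\begin{remark}
\normalfont In the notation of \cite{GBSY}, take $Z=(Y_2,S_2)$ and $F=Y_2$. Take $Y=Y_1$ if the legitimate receiver is not given $S_1$, and $Y=(Y_1,S_1)$ if it returns $S_1$ together with $Y_1$. The target's state $S_2$ may stay hidden from the transmitter.
\end{remark}

As in \cite{KCK}, the sensing performance is captured by
\begin{align}
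d^*(x,y,f)=\min_{\hat s}\E[d(S,\hat s)|x,y,f],\qquad c(x)=\E[d^*(x,Y,F)|X=x].\label{eq:cost}
\end{align}

\section{Bounds for Stealthy JCAS with Partial Secrecy}
For a joint distribution $P_{VX}W$, define
\begin{align}
\kappa(V)&=I(V;Y)-I(V;Z)+H(Y|V,Z)\nonumber\\
&=H(Y)-H(Z)+H(Z|V,Y)\label{eq:k1}\\
&=H(V,Y|Z)-H(V|Y)=H(Y|Z)-I(V;Z|Y).\label{eq:k2}
\end{align}
Let $\mathcal R^*(Q)$ be the union, over all $P_{VX}$ with $P_Z=Q$, of the nonnegative tuples satisfying
\begin{align}
R_1+R_2\leq I(V;Y),\qquad R_2\leq\kappa(V),\qquad D\geq\E[c(X)].\label{eq:region}
\end{align}
One can take $|\mathcal V|\leq|\mathcal X|+1$ by the support lemma \cite{CK}, since it suffices to preserve $P_X$, $H(Y|V)$, and $H(Z|V,Y)$. The next two propositions are proved in Section~\ref{sec:proofs}.

\begin{proposition}[Inner Bound]\label{pr:inner}
Suppose that $P_Z=Q$ and that all three inequalities in (\ref{eq:region}) are strict. Then $(R_1,R_2,D)$ is achieved by codes whose encoders ignore $F$ and use only inputs in the support of $P_X$. Moreover, $\epsilon_n$, $\zeta_n$, and $\max_{m_2}\|P_{Z^n|M_2=m_2}-Q^n\|$ decay exponentially in $n$.
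\end{proposition}

\begin{proposition}[Outer Bound]\label{pr:outer}
If a sequence of codes has rates at least $(R_1,R_2)$ in the sense of Definition~\ref{def:region} and $\limsup(\epsilon_n+\delta_n+\zeta_n)<1$, then $(R_1,R_2,D)\in\mathcal R^*(Q)$.
\end{proposition}

\begin{theorem}[General Channels]\label{th:main}
If $H(Y|Z)>0$ for some input distribution with $P_Z=Q$, then
\begin{align}
\mathcal R(Q)=\mathcal R^*(Q)
\end{align}
and the strong converse of Proposition~\ref{pr:outer} holds. If there is no such input distribution, then no positive $R_2$ is achievable.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The converse is Proposition~\ref{pr:outer}. It also gives the last statement, because $\kappa(V)\leq H(Y|Z)$ by (\ref{eq:k2}).

Let a tuple satisfy (\ref{eq:region}). If $I(V;Y)=0$, then both rates are zero and i.i.d. inputs suffice. Otherwise, let $P'_X$ induce $P_Z=Q$ and a value $h>0$ of $H(Y|Z)$. With probability $\lambda$, replace $V$ by a new symbol and draw $X$ from $P'_X$. This preserves $P_Z=Q$. By (\ref{eq:k1}) and the concavity of $H(Y)$, the resulting variable $V'$ satisfies
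\[
I(V';Y)\geq(1-\lambda)I(V;Y),\qquad\kappa(V')\geq(1-\lambda)\kappa(V)+\lambda h.
\]
Proposition~\ref{pr:inner} then applies to the rates $(1-2\lambda)(R_1,R_2)$ with distortion $D+O(\lambda)$. Let $\lambda\to0$.
\end{IEEEproof}

The echo enters $\mathcal R^*(Q)$ only through $c$. Thus, learning what Eve observed does not increase the rates. It does remove the residual leakage.

\begin{theorem}[Perfect Secrecy and Stealth]\label{th:perfect}
Suppose that $Z$ is a function of $(X,Y,F)$. Then the codes of Proposition~\ref{pr:inner} can be modified, at the same rates and with $\epsilon_n,\zeta_n\to0$, so that
\begin{align}
P_{Z^n|M_2=m_2}=Q^n\qquad\text{for every }m_2.
\end{align}
In particular, the first statement of Theorem~\ref{th:main} remains true if $\delta_n=0$ is required.
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:perfect}]
Let $\mathcal C$ be the convex hull of the laws $W_{Z|X}(\cdot|x)$ with $P_X(x)>0$. Since $Q$ is a strictly positive combination of these laws, it lies in the relative interior of $\mathcal C$. Hence, there is a $\varrho>0$ such that, for every $Q'\in\mathcal C$ with $t=\|Q'-Q\|>0$,
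\[
Q''=Q+\frac{\varrho}{t}(Q-Q')\in\mathcal C,\qquad Q=(1-\lambda)Q'+\lambda Q'',\qquad\lambda=\frac{t}{t+\varrho}.
\]
Set $\lambda=0$ if $t=0$.

Fix $m_2$. At time $i$, the encoder knows $Z^{i-1}$ and computes the law $Q'\in\mathcal C$ of $Z_i$ given $(m_2,Z^{i-1})$ under the original code. With probability $1-\lambda$, it follows the original code. With probability $\lambda$, it \emph{switches}: it sends a random input that induces $Q''$, and sends i.i.d. $P_X$ symbols from then on.

The switching probabilities depend only on $(m_2,Z^{i-1})$. Given these and no earlier switch, all variables therefore have their original conditional law, so $Z_i$ has law $(1-\lambda)Q'+\lambda Q''=Q$. After a switch, $Z_i$ also has law $Q$. Thus $Z^n\sim Q^n$ exactly.

Let $P$ be the original law given $m_2$, and let $t_i$ be the value of $t$ at time $i$. The probability of a switch is at most
\begin{align}
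\sum_{i=1}^n\frac{\E_P[t_i]}{\varrho}=\frac1\varrho\sum_{i=1}^n\|P_{Z^i}-P_{Z^{i-1}}Q\|\leq\frac{2n}{\varrho}\|P_{Z^n}-Q^n\|
\end{align}
which tends to zero uniformly in $m_2$. The two codes can be coupled to agree when there is no switch, so $\epsilon_n$ and $\zeta_n$ increase by at most this amount.
\end{IEEEproof}

\begin{remark}
\normalfont Some condition on the echo is needed. Let $Y=X$, let $F$ be constant, and let Eve have a binary symmetric channel with crossover probability in $(0,1/2)$. Theorem~\ref{th:main} gives a positive $R_2$ for uniform $Q$. However, Eve's channel matrix is invertible, so $\delta_n=0$ makes $X^n$ independent of $M_2$ and forces $R_2=0$.
\end{remark}

\section{Bounds for JCAS with Single Secure Message}
We now take $M=M_2$ and drop the distortion constraint. Call a sequence of codes \emph{secure} if $\epsilon_n\to0$ and $\frac1nI(M;Z^n)\to0$. The ordinary secrecy capacity $\Cs$ is the supremum of the rates of secure sequences. Let $\Cs(Q,\Delta)$ be the same supremum under the detectability budget
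\begin{align}
\limsup\tfrac1n\KL(P_{Z^n}\|Q^n)\leq\Delta.\label{eq:budget}
\end{align}
Write $C=\max I(X;Y)$ for the Shannon capacity, and define
\begin{align}
C^*&=\max_{P_{VX}}\min\{I(V;Y),\,\kappa(V)\}\\
B(Q,\Delta)&=\max_{P_{VX}:\,\KL(P_Z\|Q)\leq\Delta}\min\{I(V;Y),\;\kappa(V)+\Delta-\KL(P_Z\|Q)\}.
\end{align}
By Propositions~\ref{pr:inner} and \ref{pr:outer}, $C^*$ is the largest secret rate with stealth when the cover can be chosen. It differs from (\ref{eq:AC}) only by the operation $[\,\cdot\,]^+$.

We will use the continuity bound $|H(P)-H(P')|\leq\|P-P'\|\log|\mathcal A|+H_b(\|P-P'\|)$ for laws on a set $\mathcal A$, where $H_b$ is the binary entropy function \cite{CK}. It shows that the codes of Proposition~\ref{pr:inner} have $I(M;Z^n)\to0$.

\begin{proposition}[Outer Bounds]\label{pr:single}
For every channel, $\Cs(Q,\Delta)\leq B(Q,\Delta)$. If $F$ is constant, then also
\begin{align}
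\Cs\leq\sup\min\big\{I(V;Y),\;H(Y|U,Z)-I(V;Z|U,Y)\big\}\label{eq:Uouter}
\end{align}
where the supremum is over finite $(U,V)$ such that $P_{YZ|X}=W_{YZ|X}$ and both $V-X-(Y,Z)$ and $(U,V)-(X,Y)-Z$ are Markov chains.
\end{proposition}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:single}]
Consider a secure sequence of rate $R$. Let $T$ be an independent uniform index in $[1:n]$. Put $(X,Y,Z)=(X_T,Y_T,Z_T)$ and $V=(M,Y^{T-1},T)$, so that $V-X-(Y,Z)$. Fano's inequality gives $nR\leq I(M;Y^n)+o(n)\leq nI(V;Y)+o(n)$. Furthermore,
\begin{align}
nR&\overset{(a)}{\leq}H(M,Z^n)-H(Z^n)+o(n)\nonumber\\
&\overset{(b)}{\leq}H(Y^n)-H(Z^n)+H(Z^n|M,Y^n)+o(n)\label{eq:master}
\end{align}
where $(a)$ uses secrecy, and $(b)$ adds $Y^n$ to the first entropy and uses $H(M|Y^n)=o(n)$. We have $H(Y^n)\leq nH(Y)$, $H(Z^n|M,Y^n)\leq nH(Z|V,Y)$, and, under (\ref{eq:budget}),
\[
H(Z^n)=nH(Z)+n\KL(P_Z\|Q)-\KL(P_{Z^n}\|Q^n).
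\]
Since $H(Z^n)\leq nH(Z)$, this gives $\KL(P_Z\|Q)\leq\Delta+o(1)$. By (\ref{eq:k1}), it also gives $R\leq\kappa(V)+\Delta-\KL(P_Z\|Q)+o(1)$. The first claim follows by reducing $|\mathcal V|$ and passing to a convergent subsequence.

For the second claim, put $U=(Y^{T-1},Z_{T+1}^n,T)$. Telescoping $H(Y^i,Z_{i+1}^n)$ over $i$ gives
\[
H(Y^n)-H(Z^n)=n[H(Y|U)-H(Z|U)]=n[H(Y|U,Z)-H(Z|U,Y)].
\]
The chain rule in reverse order gives $H(Z^n|M,Y^n)\leq nH(Z|U,V,Y)$. Substituting both into (\ref{eq:master}) yields (\ref{eq:Uouter}). The encoder does not see $Z_i$, so given $(X_i,Y_i)$ this symbol is independent of all other variables. This proves the second Markov chain.
\end{IEEEproof}

Inequality (\ref{eq:master}) shows that the only way to exceed $C^*$ is to make $H(Z^n)$ smaller than $nH(Z)$. We next show that feedback can do this without any other loss. Let $W^{[k]}$ be the channel whose input is a list of $k$ maps specifying $X_i$ as a function of $(Y^{i-1},F^{i-1})$, and whose outputs are $(Y^k,Z^k,F^k)$. It is again a finite memoryless channel, and a code for $W^{[k]}$ is a code for $W$.

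\begin{definition}
\normalfont The channel has \emph{full rank} if the matrix $[W(z|x)]_{x,z}$ has rank $|\mathcal X|$ and, for some $y$, so does the matrix $[W(y,z|x)]_{x,z}$. \hfill$\lozenge$
\end{definition}
Almost every channel with $|\mathcal Z|\geq|\mathcal X|$ has full rank.

\begin{lemma}\label{le:two}
There is a continuous function $\gamma(P_{VX})\geq0$ such that, for every $\sigma\in[0,\gamma]$, the channel $W^{[2]}$ has an input with an auxiliary variable $\mathbf V$ satisfying $P_{Z_1}=P_{Z_2}=P_Z$ and
\begin{align}
I(\mathbf V;Y_1,Y_2)=2I(V;Y),\qquad I(Z_1;Z_2)=2\sigma,\qquad\kappa(\mathbf V)=2\kappa(V)+2\sigma.\label{eq:two}
\end{align}
If the channel has full rank and $I(V;Y)>0$, then $\gamma>0$.
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{le:two}]
The construction is a weak form of retransmission \cite{Czap} or posterior matching \cite{SF}. For two letters $z,z'$, let
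\[
g(v)=P(z|v)-P(z),\qquad h(v,y)=P(z'|v,y)-P(z'|y)
\]
with value zero on arguments of probability zero. Then $|g|,|h|\leq1$, $\E[g]=0$, and $\E[h|Y]=0$. Choose $z,z'$ to maximize $a=\E[g^2]\E[h^2]$, and set $\gamma=a^2/\ln2$. This is continuous in $P_{VX}$.

Fix $\theta\in[0,1]$. Draw $V_1\sim P_V$. For each $y$ independently, draw $V_2(y)$ from the law
\[
v\mapsto P_V(v)\,[1+\theta g(v)h(V_1,y)].
\]
Let $\mathbf V=(V_1,(V_2(y))_y)$. Generate $X_1$ from $V_1$ and $X_2$ from $V_2(Y_1)$ through $P_{X|V}$, using independent randomness.

Because $\E[h|Y]=0$, the variable $V_2(Y_1)$ has law $P_V$ and is independent of $Y_1$. Therefore
\[
H(Y_1,Y_2)=2H(Y),\quad H(Y_1,Y_2|\mathbf V)=2H(Y|V),\quad H(Z_1,Z_2|\mathbf V,Y_1,Y_2)=2H(Z|V,Y).
\]
By (\ref{eq:k1}), this proves (\ref{eq:two}) with $\sigma=I(Z_1;Z_2)/2$. A direct calculation gives
\[
\Pr[Z_1=z',Z_2=z]-P(z')P(z)=\theta a.
\]
Thus $\sigma\geq\gamma$ at $\theta=1$ by Pinsker's inequality. Since $\sigma=0$ at $\theta=0$, every value in $[0,\gamma]$ occurs.

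Finally, suppose that $a=0$ and that the channel has full rank. Then either $P(\cdot|v)$ on $\mathcal Z$ does not depend on $v$, or $P(\cdot|v,y)$ on $\mathcal Z$ does not depend on $v$ for any $y$. In the first case, the first rank condition shows that $P_{X|V=v}$ does not depend on $v$. In the second case, the second rank condition shows that the vectors $P_{X|V=v}$ are proportional, hence equal. Either way, $I(V;Y)=0$.
\end{IEEEproof}

\begin{theorem}[Small Detectability Budgets]\label{th:delta}
If the channel has full rank and $B(Q,0)>0$, then there is a $\Delta_0>0$ such that
\begin{align}
\Cs(Q,\Delta)=B(Q,\Delta)\qquad\text{for }0\leq\Delta\leq\Delta_0.
\end{align}
\end{theorem}

\begin{IEEEproof}[Proof of Theorem~\ref{th:delta}]
The converse is Proposition~\ref{pr:single}. Let $\Delta_0$ be the minimum of $\gamma$ over the compact set of $P_{VX}$ with $|\mathcal V|\leq|\mathcal X|+1$ and $I(V;Y)\geq B(Q,0)$. It is positive by Lemma~\ref{le:two}. A maximizer in $B(Q,\Delta)$ belongs to this set, so for $\Delta\leq\Delta_0$ we may use the lemma with $\sigma=\Delta-\KL(P_Z\|Q)$.

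Apply Proposition~\ref{pr:inner} to $W^{[2]}$ with cover $P_{Z_1Z_2}$. By (\ref{eq:two}), every rate below $B(Q,\Delta)$ per use of $W$ is achieved. Eve only sees letters in the support of $Q$, so the continuity bound gives
\[
\tfrac1n\KL(P_{Z^n}\|Q^n)\to\tfrac12\KL(P_{Z_1Z_2}\|Q^2)=\KL(P_Z\|Q)+\sigma=\Delta.
\]
\end{IEEEproof}

We turn to ordinary secrecy. Recall that the legitimate receiver is \emph{less noisy} if $I(V;Y)\geq I(V;Z)$ for all $P_{VX}$. In that case $\CAC=C^*$.

\begin{theorem}[Ordinary Secrecy]\label{th:false}
For every channel,
\begin{align}
\Cs=\sup_{k\geq1}\tfrac1kC^*(W^{[k]}).\label{eq:reg}
\end{align}
If $Z$ is a function of $(X,Y,F)$, then every rate below $\Cs$ is achievable with $I(M;Z^n)=0$. If the channel has full rank and $0<C^*<C$, then $\Cs>C^*$. In particular, $\Cs>\CAC$ for every full-rank channel with a less noisy legitimate receiver and $0<\CAC<C$.
\end{theorem}

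\begin{IEEEproof}[Proof of Theorem~\ref{th:false}]
Proposition~\ref{pr:inner} and Theorem~\ref{th:perfect}, applied to $W^{[k]}$, give achievability in (\ref{eq:reg}) and the statement on zero leakage. Conversely, a code of length $k$ defines an input of $W^{[k]}$ with $V=M$. It satisfies $I(V;Y^k)=H(M)-H(M|Y^k)$ and, by (\ref{eq:k2}), $\kappa(V)\geq H(M|Z^k)-H(M|Y^k)$. Along a secure sequence of rate $R$, both are at least $kR-o(k)$. This proves (\ref{eq:reg}).

Now let $P_{VX}$ attain $C^*$. Lemma~\ref{le:two} gives a two-letter input whose per-letter values of $(I,\kappa)$ are at least $(C^*,C^*+\gamma)$, with $\gamma>0$. Concatenate $j$ independent copies of it with one use of a capacity-achieving input with $V=X$. Both quantities add under independent concatenation. For large $j$, both per-letter values exceed $C^*$, so $\Cs>C^*$ by (\ref{eq:reg}).
\end{IEEEproof}

\begin{remark}
\normalfont Consider independent binary symmetric channels with crossover probabilities $0<p\leq q<1/2$ for the receiver and Eve, respectively. They have full rank, and the receiver is less noisy. The equality $I(V;Y)=C$ forces $X$ to be uniform and determined by $V$, which gives $\kappa(V)=H_b(q)$. Hence (\ref{eq:AC}), which is also the single-message inner bound of \cite{GBSY} here, is tight if and only if $H_b(p)+H_b(q)\geq1$.
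\end{remark}

The conjecture fares differently when Eve is strong.

\begin{theorem}[Strong Eavesdroppers]\label{th:true}
Suppose that $W_{Y|X}$ has positive entries and at least two rows, that its rows are distinct, and that a unique input maximizes $H(Y|X=x)$. Let $F$ be constant, and let $Z$ be $X$ erased independently with probability $\beta$. There is a $\beta_0>0$, depending only on $W_{Y|X}$, such that for $0\leq\beta\leq\beta_0$,
\begin{align}
\Cs=\CAC=\max_{P_X}\min\{I(X;Y),\,H(Y|X)\}.\label{eq:true}
\end{align}
\end{theorem}

For $0<\beta<1$, this channel is not degraded in either direction. The theorem says that the few symbols Eve misses are worth nothing to the legitimate users.

\begin{IEEEproof}[Proof of Theorem~\ref{th:true}]
Let $C_0$ be the last expression in (\ref{eq:true}). Choosing $V=X$ in (\ref{eq:AC}) gives $C_0\leq\CAC\leq\Cs$. By the minimax theorem, there is a $t\in[0,1]$ with
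\begin{align}
C_0=\max_{P_X}\,[\,tI(X;Y)+(1-t)H(Y|X)\,].\label{eq:minimax}
\end{align}
We have $t>0$. Otherwise $C_0=\max_xH(Y|X=x)>0$, and the maximizer in (\ref{eq:true}) would be a point mass, for which $I(X;Y)=0$.

Take $(U,V)$ as in (\ref{eq:Uouter}), and put
\[
A_1=I(U;Y|X),\qquad A_2=I(V;X|U,Y),\qquad A_3=I(X;Y|V).
\]
The erasure event is independent of $(U,V,X,Y)$. The two terms in (\ref{eq:Uouter}) therefore equal
\begin{align}
I(X;Y)-A_3\qquad\text{and}\qquad H(Y|X)-A_1-(1-\beta)A_2+\beta I(X;Y|U).\label{eq:terms}
\end{align}
We claim that, for a constant $b$ depending only on $W_{Y|X}$,
\begin{align}
I(X;Y|U)\leq b\,(A_1+A_2+A_3).\label{eq:claim}
\end{align}
Given the claim, weight the terms in (\ref{eq:terms}) by $t$ and $1-t$. If $\beta\leq\beta_0=t/(b+1)$, then each $A_j$ receives a nonpositive coefficient, and (\ref{eq:minimax}) gives $\Cs\leq C_0$.

To prove (\ref{eq:claim}), write $W_x=W_{Y|X}(\cdot|x)$, and let $w$ be the smallest entry of $W_{Y|X}$. For any variable $L$, define $G(X|L)=1-\E\|P_{X|L}\|_2^2$. This quantity does not increase under further conditioning. For each $u$, let $x_u$ be a most likely input given $u$, and put
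\[
\alpha_u=1-P(x_u|u),\qquad a_u=\sum_xP(x|u)\,\KL(P_{Y|x,u}\|W_x).
\]
Note that $\E[a_U]=A_1$. Comparing every $P_{Y|x,u}$ with $W_{x_u}$ gives
\begin{align}
I(X;Y|U=u)\leq a_u+\alpha_u\log(1/w).\label{eq:s1}
\end{align}
If $P(y|x_u,u)\geq w/2$ for all $y$, then
\[
G(X|Y,U=u)\geq\sum_yP(x_u,y|u)\Pr[X\neq x_u,Y=y|u]\geq\frac{w\alpha_u}{2|\mathcal X|}.
\]
If not, then Pinsker's inequality gives $a_u\geq w^2/(2|\mathcal X|)$. Combining the two cases and averaging, we obtain
\begin{align}
\E[\alpha_U]\leq\frac{2|\mathcal X|}{w^2}\big(A_1+G(X|U,Y)\big).\label{eq:s2}
\end{align}
Pinsker's inequality also gives
\begin{align}
G(X|U,Y)-G(X|U,V,Y)=\E\|P_{X|U,V,Y}-P_{X|U,Y}\|_2^2\leq2A_2.\label{eq:s3}
\end{align}
Finally, let $m=\min_{x\neq x'}\|W_x-W_{x'}\|_2>0$, and let $X'$ be a conditionally independent copy of $X$ given $V$. Since $V-X-Y$,
\begin{align}
A_3\geq\tfrac12\E\|W_X-P_{Y|V}\|_2^2=\tfrac14\E\|W_X-W_{X'}\|_2^2\geq\tfrac{m^2}{4}G(X|V)\geq\tfrac{m^2}{4}G(X|U,V,Y).\label{eq:s4}
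\end{align}
Inequalities (\ref{eq:s1})--(\ref{eq:s4}) prove (\ref{eq:claim}).
\end{IEEEproof}

\section{Binary JCAS Channel with Erasure States Example}
Let $X\in\{0,1\}$. Let $S_1$ and $S_2$ be independent binary states that equal zero with probabilities $\alpha,\beta\in(0,1)$, respectively. Suppose that
\begin{align}
Y=(S_1,S_1X),\qquad Z=(S_1,S_2,S_2X),\qquad F=S_2X.
\end{align}
Thus the receiver acknowledges its erasures publicly, and the target reflects what it receives. The transmitter estimates $S=S_2$ under Hamming distortion. The cover $Q$ is induced by $\Pr[X=1]=p\in(0,1)$.

\begin{lemma}\label{le:ex}
For this channel, $\mathcal R(Q)$ consists of the nonnegative tuples satisfying
\begin{align}
R_1+R_2&\leq(1-\alpha)H_b(p)\\
\alpha(1-\beta)R_1+(1-\alpha\beta)R_2&\leq\beta(1-\alpha)^2H_b(p)\label{eq:ex}\\
D&\geq(1-p)\min\{\beta,1-\beta\}.
\end{align}
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{le:ex}]
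The condition $P_Z=Q$ forces $\Pr[X=1]=p$. With $u=I(V;X)$, (\ref{eq:k2}) gives
\[
I(V;Y)=(1-\alpha)u,\qquad\kappa(V)=(1-\alpha)\beta H_b(p)-\alpha(1-\beta)u.
\]
Every $u\in[0,H_b(p)]$ is attained by an erased copy of $X$. Also, $c(1)=0$ and $c(0)=\min\{\beta,1-\beta\}$. Eliminating $u$ in Theorem~\ref{th:main} gives the result.
\end{IEEEproof}

The rate bounds hold for any input alphabet, with $H(X)$ in place of $H_b(p)$. For uniform packets and $\alpha=\beta=1/2$, they give a secret rate of $1/6$ packet per channel use, which also equals $\CAC$. The ordinary secrecy capacity is $3/14$ \cite[Corollary~1]{Czap}, and it is zero without feedback. Feedback thus makes stealthy secret transmission possible here, but stealth has a strictly positive cost.

\section{Proofs for Propositions~\ref{pr:inner} and \ref{pr:outer}}\label{sec:proofs}

\subsection{Inner Bound}
\begin{IEEEproof}
We use two standard facts \cite{Gallager,Csiszar96,OSRB}. Let $(A^r,B^r)$ be i.i.d., and let $\phi$ be a uniformly random map from the alphabet of $A^r$ to strings of $r\rho+O(1)$ bits. If $\rho>H(A|B)$, then $A^r$ can be recovered from $(\phi(A^r),B^r)$ with exponentially small expected error probability. If $\rho<H(A|B)$, then the expected distance between $P_{\phi(A^r)B^r}$ and $\mathrm{Unif}\times P_{B^r}$ is exponentially small.

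\textbf{Binning}: By (\ref{eq:k2}) and the strict inequalities, we can choose $\rho_1>R_1$, $\rho_2>R_2$, and $\rho_0$ with
\begin{align}
\rho_0>H(V|Y),\qquad\rho_0+\rho_1+\rho_2<H(V),\qquad\rho_0+\rho_2<H(V,Y|Z).
\end{align}
Since $H(Y|Z)\geq\kappa(V)>0$, there is an integer $\ell$ with $\ell H(Y|Z)>\rho_0+\rho_2$. Fix an integer $b$ with $b\rho_j/(b+\ell)>R_j$ for $j=1,2$.

Let $\phi=(\phi_0,\phi_1,\phi_2)$ map $\mathcal V^r$ to strings of $\lceil r\rho_j\rceil$ bits, $j=0,1,2$. Let $\psi$ on $(\mathcal V\times\mathcal Y)^r$ and $\psi'$ on $\mathcal Y^{\ell r}$ each output a key $K=(K_0,K_2)$ whose parts have $\lceil r\rho_0\rceil$ and $\lceil r\rho_2\rceil$ bits. By the two facts and Markov's inequality, these maps can be fixed so that the following hold under the i.i.d. law, for an exponentially small $\eta$:
\begin{enumerate}
\item $\phi(V^r)$ is within distance $\eta$ of uniform.
\item $V^r$ can be recovered from $(\phi_0(V^r),Y^r)$ with error probability at most $\eta$.
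\item $(Z^r,\psi(V^r,Y^r))$ is within distance $\eta$ of $Q^r\times\mathrm{Unif}$, and $(Z^{\ell r},\psi'(Y^{\ell r}))$ is within distance $\eta$ of $Q^{\ell r}\times\mathrm{Unif}$.
\end{enumerate}

\textbf{Encoding and Decoding}: The block length is $n=(\ell+b)r$. The transmitter first sends $\ell r$ i.i.d. $P_X$ symbols, and both terminals compute $K(0)=\psi'(Y^{\ell r})$. Each message $M_j$ consists of $b$ strings $M_j(k)$ of $\lceil r\rho_j\rceil$ bits. In block $k\in[1:b]$, the transmitter sets
\begin{align}
J(k)=\big(K_0(k-1),\;M_1(k),\;M_2(k)\oplus K_2(k-1)\big).
\end{align}
It draws $V^r$ from $P_V^r$ conditioned on $\phi(V^r)=J(k)$, or from $P_V^r$ if this event has probability zero. It passes $V^r$ through $P_{X|V}$ and sends the result. From the feedback, it computes $K(k)=\psi(V^r,Y^r)$. The receiver uses $K_0(k-1)$ and $Y^r$ to recover $V^r$, and then obtains both message parts and $K(k)$.

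\textbf{Secrecy and Stealth}: Fix $M_2=m_2$, and let $Z[k]$ denote Eve's observations through block $k$. We claim that $(Z[k],K(k))$ is within distance $(2k+1)\eta$ of $Q^{(\ell+k)r}\times\mathrm{Unif}$. For $k=0$, this is property~3.

For the inductive step, replace the law of $(Z[k-1],K(k-1))$ by the ideal one, at a cost of $(2k-1)\eta$. Then $J(k)$ is uniform and independent of $Z[k-1]$. Next, replace this uniform law by the law of $\phi(V^r)$, at a cost of $\eta$ by property~1. Block $k$ is now exactly i.i.d., is independent of $Z[k-1]$, and satisfies $\phi(V^r)=J(k)$. Property~3 completes the step at a further cost of $\eta$. Taking $k=b$ gives the required bound, uniformly in $m_2$.

\textbf{Reliability and Distortion}: The same argument shows that block $k$, together with $J(k)$, is within distance $2k\eta$ of the i.i.d. model. By property~2, a receiver that has the correct previous key fails in block $k$ with probability at most $(2k+1)\eta$. A union bound over the $b$ blocks shows that $\epsilon_n$ is exponentially small. Finally, use the per-letter estimator that attains (\ref{eq:cost}). Since $D>\E[c(X)]$, Hoeffding's inequality in the initial phase and in each block shows that $\zeta_n$ is exponentially small.
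\end{IEEEproof}

\subsection{Outer Bound}
\begin{IEEEproof}
We prove a version of (\ref{eq:master}) for individual realizations. Let $P$ denote probabilities under the code. Fix an integer $L$, and define the vector $V_i$ by
\begin{align}
V_i(y)=\frac1L\Big\lceil L\Pr[Y_i=y\,|\,M,Y^{i-1}]\Big\rceil,\qquad y\in\mathcal Y.
\end{align}
It is a function of $(M,Y^{i-1})$ and takes values in a finite set that does not depend on $n$. Let $\widehat P$ be the joint type of $(V^n,X^n,Y^n,Z^n,F^n)$, and let $\widehat H$ and $\widehat I$ be the corresponding empirical quantities.

Each $V_i$ sums to at most $1+|\mathcal Y|/L$, and the empirical conditional law maximizes the likelihood. Hence
\begin{align}
P(Y^n|M)\leq\prod_{i=1}^nV_i(Y_i)\leq(1+|\mathcal Y|/L)^n\,2^{-n\widehat H(Y|V)}.\label{eq:ml}
\end{align}
Taking uniform mixtures over the polynomially many empirical laws gives distributions $\Pi$ and $\Pi'$ such that, for all sequences,
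\begin{align}
\Pi(y^n)\geq2^{-n\widehat H(Y)-O(\log n)},\qquad\Pi'(z^n|v^n,y^n)\geq2^{-n\widehat H(Z|V,Y)-O(\log n)}.\label{eq:univ}
\end{align}

\textbf{A Common Event}: Consider the following five conditions.
\begin{enumerate}
\item $\widehat M=M$ and $P(M,Y^n)\geq2^{-\sqrt n}\Pi(Y^n)$. Each $y^n$ is decoded to only one message, so this fails with probability at most $\epsilon_n+2^{-\sqrt n}$, as in \cite{VerduHan}.
\item $P(Z^n|M,Y^n)\geq2^{-\sqrt n}\Pi'(Z^n|V^n,Y^n)$. Since $V^n$ is a function of $(M,Y^n)$, this fails with probability at most $2^{-\sqrt n}$.
\item $P(M_2,Z^n)\leq2^{\sqrt n}Q^n(Z^n)/|\mathcal M_2|$ and $\|\widehat P_Z-Q\|\leq n^{-1/4}$. Under $P_{M_2}Q^n$, this fails with probability $o(1)$ by the inequalities of Markov and Chebyshev. Under $P$, it therefore fails with probability at most $\delta_n+o(1)$.
\item $|\widehat P(v,x,y,z,f)-\widehat P(v,x)W(y,z,f|x)|\leq n^{-1/4}$ for all arguments. The pair $(V_i,X_i)$ is determined before the $i$th channel use. Thus $n$ times each difference is a sum of bounded martingale increments, and this fails with probability $o(1)$.
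\item $D\geq d(S^n,\widehat S^n)\geq\frac1n\sum_id^*(X_i,Y_i,F_i)-n^{-1/4}$. Given $(M,\Omega,Y^n,F^n)$, the $S_i$ are independent with laws $W(\cdot|X_i,Y_i,F_i)$. By Hoeffding's inequality, this fails with probability at most $\zeta_n+o(1)$.
\end{enumerate}
Since $\limsup(\epsilon_n+\delta_n+\zeta_n)<1$, for every large $n$ some realization of positive probability satisfies all five conditions. Fix one.

\textbf{Bound on $R_1+R_2$}: We have $P(M,Y^n)=P(Y^n|M)/|\mathcal M|$. Condition~1, (\ref{eq:ml}), and (\ref{eq:univ}) give
\begin{align}
\tfrac1n\log|\mathcal M|\leq\widehat I(V;Y)+\log(1+|\mathcal Y|/L)+o(1).
\end{align}

\textbf{Bound on $R_2$}: We have
\begin{align}
\frac{2^{\sqrt n-n\widehat H(Z)}}{|\mathcal M_2|}&\overset{(a)}{\geq}P(M_2,Z^n)\geq P(M,Y^n)\,P(Z^n|M,Y^n)\nonumber\\
&\overset{(b)}{\geq}2^{-n\widehat H(Y)-n\widehat H(Z|V,Y)-o(n)}
\end{align}
where $(a)$ uses condition~3 and $Q^n(z^n)\leq2^{-n\widehat H(Z)}$, and $(b)$ uses conditions~1 and 2 with (\ref{eq:univ}). Therefore
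\begin{align}
\tfrac1n\log|\mathcal M_2|\leq\widehat H(Y)-\widehat H(Z)+\widehat H(Z|V,Y)+o(1).
\end{align}

\textbf{Passage to the Limit}: Take a subsequence along which $\widehat P$ converges. By conditions~3 and 4, the limit has the form $P_{VX}W$ with $P_Z=Q$. By (\ref{eq:k1}) and condition~5, it satisfies
\[
R_1+R_2\leq I(V;Y)+\log(1+|\mathcal Y|/L),\qquad R_2\leq\kappa(V),\qquad D\geq\E[c(X)].
\]
Reduce to $|\mathcal V|\leq|\mathcal X|+1$ and let $L\to\infty$. Compactness of the set of such $P_{VX}$ gives (\ref{eq:region}).
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Survey} T. Welling, O. G\"unl\"u, and A. Yener, ``Secure integrated sensing and communication: Information theory offers insights,'' arXiv:2605.08106, 2026.
\bibitem{KCK} M. Kobayashi, G. Caire, and G. Kramer, ``Joint state sensing and communication: Optimal tradeoff for a memoryless case,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018.
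\bibitem{AKWC} M. Ahmadipour, M. Kobayashi, M. Wigger, and G. Caire, ``An information-theoretic approach to joint sensing and communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
\bibitem{GBSY} O. G\"unl\"u, M. Bloch, R. F. Schaefer, and A. Yener, ``Secure joint communication and sensing,'' arXiv preprint, Feb. 2022.
\bibitem{AC} R. Ahlswede and N. Cai, ``Transmission, identification and common randomness capacities for wire-tape channels with secure feedback from the decoder,'' in \emph{General Theory of Information Transfer and Combinatorics}, LNCS 4123. Springer, 2006.
\bibitem{AFJK} E. Ardestanizadeh, M. Franceschetti, T. Javidi, and Y.-H. Kim, ``Wiretap channel with secure rate-limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{BPS} G. Bassi, P. Piantanida, and S. Shamai, ``The wiretap channel with generalized feedback: Secure communication and key generation,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
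\bibitem{DaiLuo} B. Dai and Y. Luo, ``An improved feedback coding scheme for the wire-tap channel,'' \emph{IEEE Trans. Inf. Forensics Security}, vol.~14, 2019.
\bibitem{Czap} L. Czap, V. M. Prabhakaran, C. Fragouli, and S. Diggavi, ``Secret communication over broadcast erasure channels with state-feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015; arXiv:1408.1800.
\bibitem{HouKramer} J. Hou and G. Kramer, ``Effective secrecy: Reliability, confusion and stealth,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014; arXiv:1311.1411.
\bibitem{GP} Z. Goldfeld and H. H. Permuter, ``Wiretap and Gelfand-Pinsker channels analogy and its applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{ParTel} M. Bastani Parizi and E. Telatar, ``On channel resolvability in presence of feedback,'' arXiv:1607.02298, 2016.
\bibitem{OSRB} M. H. Yassaee, M. R. Aref, and A. Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
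\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge Univ. Press, 2011.
\bibitem{SF} O. Shayevitz and M. Feder, ``Optimal feedback communication via posterior matching,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{Gallager} R. G. Gallager, ``Source coding with side information and universal coding,'' MIT Tech. Rep. LIDS-P-937, 1976.
\bibitem{Csiszar96} I. Csisz\'ar, ``Almost independence and secrecy capacity,'' \emph{Probl. Inf. Transm.}, vol.~32, 1996.
\bibitem{VerduHan} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\end{thebibliography}
\end{document}
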